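\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ii}{\mathrm i}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\newtheorem*{exempl}{Example}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\title{Complex moment-angle manifolds beyond starshaped spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Up to a product with circles, the moment-angle manifold of a starshaped sphere is a complex manifold of LVMB type. We obtain complex structures for a much larger class, the \emph{fibrewise starshaped} spheres, by letting the LVMB data vary holomorphically over a projective base. The underlying manifolds can be new: we find a $2$-connected complex moment-angle manifold none of whose products with tori has the cohomology ring of an LVMB manifold. We also show that some LVMB manifolds are not homotopy equivalent to any LVM manifold, which answers a question of Tambour.
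\end{abstract}

\section*{Introduction}

The LVM manifolds of L\'opez de Medrano, Verjovsky and Meersseman \cite{LV,M} generalize the Hopf and Calabi--Eckmann manifolds. Bosio and Meersseman \cite{BM} related them to the moment-angle manifolds $\cZ_K$ of polytopal spheres $K$. Tambour \cite{T} proved that the more general LVMB manifolds of Bosio \cite{B} correspond in the same way to starshaped spheres. He deduced that $\cZ_K$ is complex, up to a product with circles, whenever $K$ is starshaped. Panov and Ustinovsky \cite{PU} obtained this independently, with at most one circle. Ishida \cite{I} then showed that only starshaped spheres allow a complex structure invariant under the whole torus.

\medskip

Two questions remain. The first is what happens for other spheres when the invariance is dropped. Choi and Jang \cite{CJ} recently proved that every moment-angle manifold is smoothable, but to our knowledge all the known complex structures on these manifolds come from starshaped spheres. The second question was asked in \cite[\S5.1]{T}: is there an LVMB manifold whose topology is not that of an LVM manifold? The candidates proposed there, which come from the Br\"uckner and Barnette spheres, have turned out to give connected sums of products of spheres \cite{KP}; see also \cite{MT}. For both questions the difficulty is that very different spheres can have the same moment-angle manifold.

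\medskip

An LVMB manifold is the quotient of an open subset of $\C^m$ by a linear holomorphic action of a vector group. We let this group depend holomorphically on a point of a projective variety. After adding circle factors, its real part can follow any continuous family as closely as we wish. So the sphere only needs to be starshaped over each point of the base, and the realizations may change from point to point. The holomorphic families that we use are twistor families. They go back to the torus fibrations of Blanchard \cite{Bl} and Sommese \cite{So}, and they also appear in the complex structure on $S^4\times T^2$ of Gao, Tang and Yan \cite{GTY1}.

\medskip

In the first section we define fibrewise starshaped spheres. In the second we attach to such a sphere a real action with quotient $\cZ_K$, and in the third we make this action holomorphic. The fourth section gives an explicit family of fibrewise starshaped spheres, almost none of which is starshaped. In the fifth we show how to make any sphere visible in the cohomology of a moment-angle manifold. The last section compares our manifolds with LVMB manifolds, and LVMB manifolds with LVM manifolds.

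\medskip

Our results are the following. As in \cite{T}, a topological manifold admits a complex structure if it is homeomorphic to a complex manifold.

\begin{thm}\label{main}
Let $K$ be a fibrewise starshaped $(n-1)$-sphere with $m$ vertices. For every large enough $\ell$ such that $m+n+\ell$ is even, $\cZ_K\times T^\ell$ admits a complex structure. So does $\cZ_K\times S^{2d_1+1}\times\dots\times S^{2d_\ell+1}$ for all $d_1,\dots,d_\ell\geq0$.
\end{thm}

Every starshaped sphere is fibrewise starshaped. The gain is not only combinatorial:

\begin{thm}\label{notLVMB}
There is a sphere $K$ such that the $2$-connected manifold $\cZ_K$ admits a complex structure, while no product $\cZ_K\times T^j$, $j\geq0$, has the rational cohomology ring of an LVMB manifold.
\end{thm}

\begin{thm}\label{notLVM}
There is an LVMB manifold whose rational cohomology ring is not that of any LVM manifold.
\end{thm}

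Theorem \ref{notLVMB} also shows that Tambour's theorem becomes false for arbitrary spheres if one asks for an LVMB structure. We do not settle whether $\cZ_K$ admits \emph{some} complex structure, up to circles, for every sphere $K$.

\subsection*{Notations}

\begin{itemize}
\item $[m]=\{1,\dots,m\}$ and $T^m=(S^1)^m$. For $x,z\in\C^m$ we put $e^xz=(e^{x_i}z_i)_i$ and $Z(z)=\{i: z_i=0\}$.
\item If $K$ is a simplicial complex on $[m]$, then $K_I$ is its full subcomplex on $I$. A \emph{missing face} is a minimal non-face. Missing faces with one element are allowed for general complexes.
\item A \emph{sphere} is a PL simplicial sphere in which every element of $[m]$ is a vertex. We say that $K$ is \emph{a link in} $L$ if it is isomorphic to the link of a face of $L$.
\item $U(K)=\{z\in\C^m: Z(z)\in K\}$ and $C(K)=\{x\in\R_{\geq0}^m:\operatorname{supp}x\in K\}$. The moment-angle complex $\cZ_K$ is the set of points $z$ of the closed unit polydisc such that $\{i:|z_i|<1\}\in K$. If $K$ is an $(n-1)$-sphere, it is a closed $2$-connected manifold of dimension $m+n$.
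\item Vectors $a_i$ \emph{realize $K$ over} a cone $\tau$ if $x\mapsto\sum x_ia_i$ is a bijection $C(K)\to\tau$. An $(n-1)$-sphere is \emph{starshaped} if it can be realized over $\R^n$. Links in starshaped (resp.\ polytopal) spheres are starshaped (resp.\ polytopal).
\item For positive integers $J=(j_i)$, the \emph{wedge} $K(J)$ is obtained by replacing each $i$ by $j_i$ copies. Its missing faces are the preimages of those of $K$ \cite{BBCG}. If $K$ is a sphere, so is $K(J)$, and $K$ is a link in $K(J)$.
\item Cohomology has rational coefficients.
\end{itemize}

\section{Fibrewise starshaped spheres}

Let $Q\subset\R^p$ be a lattice polytope, not necessarily of full dimension. Its normal cone at $q\in Q$ is
\[
\tau_q=\{u\in\R^p:\langle q'-q,u\rangle\geq0\ \text{ for all } q'\in Q\}.
\]

\begin{defn}
An $(n-1)$-sphere $K$ on $[m]$ is \emph{starshaped over $Q$} if there are vectors $u_i\in\Z^p$ and continuous maps $w_i:Q\to\R^r$, where $n=p+r$, with the following properties. Put $I(q)=\{i:u_i\in\tau_q\}$ and $K_q=K_{I(q)}$. Then:
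\begin{itemize}
\item[$(S1)$] every face of $K$ is contained in some $I(q)$;
\item[$(S2)$] for every $q\in Q$, the vectors $(u_i,w_i(q))$, $i\in I(q)$, realize $K_q$ over $\tau_q\times\R^r$.
\end{itemize}
A sphere is \emph{fibrewise starshaped} if it is starshaped over some $Q$.
\end{defn}

\begin{exempl}
A sphere is starshaped over a point if and only if it is starshaped.
\end{exempl}

We write $\pi(x)=\sum x_iu_i$ and $A_q(x)=\sum x_iw_i(q)$ for $x\in\R^m$. Let $R_q$ be the set of linear maps $A:\R^m\to\R^r$ such that $(\pi,A)$ is a bijection $C(K_q)\to\tau_q\times\R^r$.

\begin{prop}\label{open}
Each $R_q$ is open, and $(S2)$ is preserved by uniformly small perturbations of the $w_i$.
\end{prop}

\begin{proof}
Let $A_0\in R_q$ and $C=C(K_q)$. The map $(\pi,A)$ is injective on $C$ if and only if its kernel meets the closed cone $C-C$ only at $0$. This holds for $A$ near $A_0$, and then the image of $C$ is closed in $\tau_q\times\R^r$. The set $C\cap\pi^{-1}(\operatorname{relint}\tau_q)$ is homeomorphic to $\operatorname{relint}\tau_q\times\R^r$ by $(\pi,A_0)$. By invariance of domain, its image under $(\pi,A)$ is open in $\operatorname{relint}\tau_q\times\R^r$. This image is also closed and nonempty. Hence $A\in R_q$.

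The objects $\tau_q,K_q,R_q$ depend only on the face $F$ of $Q$ containing $q$ in its relative interior; call them $\tau_F,K_F,R_F$. For any $q\in F$, the cone $\tau_F$ is a face of $\tau_q$. So $C(K_F)=C(K_q)\cap\pi^{-1}(\tau_F)$, and $R_q\subset R_F$. Therefore $(S2)$ says that, for each of the finitely many faces $F$, the compact set $\{A_q:q\in F\}$ lies in the open set $R_F$.
\end{proof}

In particular, starshaped spheres are rationally starshaped in the sense of \cite{T}.

We will need two operations on spheres. The first is the wedge, which is classical for fans (see \cite{CP}).

\begin{prop}\label{wedge}
If $K$ is fibrewise starshaped (resp.\ starshaped), then so is $K(J)$.
\end{prop}

\begin{proof}
It is enough to treat the sphere $K'$ obtained by replacing the vertex $1$ by two copies $1',1''$. Put
\[
g(q)=\langle q,u_1\rangle-\min_Q\langle\cdot,u_1\rangle,\qquad Q'=\{(q,s):q\in Q,\ 0\leq s\leq g(q)\}.
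\]
This is a lattice polytope, and it is a point if $Q$ is. Give $1'$ the data $(u_1,-1)$ and $w_1$. Give $1''$ the data $(0,1)$ and $0$. Give every other vertex $i$ the data $(u_i,0)$ and $w_i$.

The set $I'(q,s)$ consists of $I(q)\setminus\{1\}$, together with $1'$ if $s=g(q)$, and with $1''$ if $s=0$. This gives $(S1)$. The normal cone $\tau'$ at $(q,s)$ is generated by $\tau_q\times\{0\}$, together with $(u_1,-1)$ if $s=g(q)$, and with $(0,1)$ if $s=0$.

If $g(q)>0$, then $K'_{(q,s)}$ is $K_q$ or a cone over $K_q$ whose apex has a nonzero new coordinate, and $(S2)$ is clear. Suppose that $g(q)=0$. Put $y_1=\min(x_{1'},x_{1''})$, $y_i=x_i$ for $i\neq1$, and $\delta=x_{1''}-x_{1'}$. Then $x\mapsto(y,\delta)$ identifies $C(K'_{(q,s)})$ with $C(K_q)\times\R$. Writing $a_i=(u_i,w_i(q))$ and placing the new coordinate last, our linear map becomes
\[
(y,\delta)\longmapsto\Big(\sum y_ia_i+\max(-\delta,0)\,a_1,\ \delta\Big).
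\]
For each $\delta$, this is a bijection onto the corresponding slice of $\tau'\times\R^r$.
\end{proof}

For the second operation, start from $K(3,\dots,3)$, in which $i$ is replaced by a triangle $f_i=\{b_{i1},b_{i2},b_{i3}\}$. Subdivide each $f_i$ as the Schlegel diagram of an octahedron. The three interior vertices are placed on the rays through
\begin{equation}\label{c}
c_{il}=b_{il}+2b_{il'}+2b_{il''},\qquad\{l,l',l''\}=\{1,2,3\}.
\end{equation}
Extend this subdivision by joins, and call the resulting sphere $K^\sharp$. Its missing faces are:
\begin{itemize}
\item the pairs $e_{il}=\{b_{il},c_{il}\}$;
\item the triples $f_i$;
\item the sets $\{c_{i,l(i)}:i\in\sigma\}$, where $\sigma$ is a missing face of $K$ and $l:\sigma\to\{1,2,3\}$ is any map.
\end{itemize}
The link of the face $\{b_{i2},b_{i3}:i\in[m]\}$ is isomorphic to $K$.

\begin{prop}\label{sharp}
If $K$ is fibrewise starshaped (resp.\ starshaped), then so is $K^\sharp$.
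\end{prop}

\begin{proof}
By Proposition \ref{wedge}, $K(3,\dots,3)$ is starshaped over some $Q$, which is a point in the starshaped case. Define the data $u,w$ of $c_{il}$ from those of the $b_{il}$ by formula \eqref{c}. By $(S1)$, the three linear forms attached to $f_i$ attain their minima on $Q$ at a common point. So $c_{il}\in I(q)$ if and only if $f_i\subset I(q)$. Hence $K^\sharp_q$ is a linear subdivision of $K(3,\dots,3)_q$, and $(S1)$ and $(S2)$ follow.
\end{proof}

\section{The real action}

In this section and the next one, $K$ is starshaped over $Q$ and $U=U(K)$. By Proposition \ref{open} and the Weierstrass theorem, we may assume that $A_q$ is a polynomial function of $q$.

Put $V=\ker\pi$ and $W_q=V\cap\ker A_q$. Applying $(S2)$ at a vertex of $Q$ shows that $\pi$ is onto. Since $\tau_q\times\R^r$ contains $\{0\}\times\R^r$, each $A_q$ maps $V$ onto $\R^r$. So $\dim W_q=m-n$.

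\subsection{The map to the base}

For a vertex $v$ of $Q$, consider the monomial
\[
s_v(z)=\prod_i z_i^{\alpha_i(v)},\qquad \alpha_i(v)=\langle v,u_i\rangle-\min_Q\langle\cdot,u_i\rangle\in\Z_{\geq0}.
\]
We have $s_v(z)\neq0$ if and only if $Z(z)\subset I(v)$. By $(S1)$, these monomials have no common zero in $U$. We can therefore define a smooth map $\mu:U\to Q$ by
\[
\mu(z)=\sum_v\kappa_v(z)\,v,\qquad \kappa_v=\frac{|s_v|^2}{\sum_{v'}|s_{v'}|^2}.
\]
For $i\in Z(z)$, the form $u_i$ is minimal at every $v$ with $\kappa_v(z)>0$, hence at $\mu(z)$. Thus
\begin{equation}\label{zero}
Z(z)\in K_{\mu(z)}.
\end{equation}
For $x\in V_\C$, the substitution $z\mapsto e^xz$ multiplies all the $s_v$ by the same number. So $\mu$ is invariant under $V_\C$. It is also invariant under $T^m$.

The spaces $W_q$ form a smooth vector bundle over a convex neighbourhood of $Q$. Choosing a trivialization, we get a smooth action of $\R^{m-n}$ on $U$, which commutes with $T^m$. Its orbits are the sets $\{e^xz:x\in W_{\mu(z)}\}$.

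\subsection{The quotient}

\begin{prop}\label{proper}
This action is free and proper, and its quotient is compact.
\end{prop}

\begin{proof}
Let $x\in W_q$. If $\{i:x_i>0\}$ and $\{i:x_i<0\}$ are both faces of $K_q$, then $x=0$. Indeed, the positive and negative parts of $x$ are then points of $C(K_q)$ with the same image under $(\pi,A_q)$. Together with \eqref{zero}, this shows that the action is free.

Suppose that $z_\nu\to z$ and $e^{x_\nu}z_\nu\to z'$ in $U$, where $x_\nu\in W_{\mu(z_\nu)}$ and $|x_\nu|\to\infty$. Then $\mu(z)=\mu(z')=:q$. Along a subsequence, $x_\nu/|x_\nu|$ tends to a unit vector $x\in W_q$. If $x_i>0$ then $z_i=0$, and if $x_i<0$ then $z'_i=0$. By \eqref{zero} we get $x=0$, which is absurd. So the action is proper, and the quotient is a manifold.

Since $(\C^*)^m$ is dense in $U$, it remains to show that every sequence $z_\nu$ in $(\C^*)^m$ has a subsequence which converges in the quotient. Put
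\[
\xi_\nu=(-\log|z_{\nu,i}|)_i,\qquad y_\nu=\pi(\xi_\nu),\qquad q_\nu=\mu(z_\nu).
\]
We may assume that each $\kappa_v(z_\nu)$ has a limit $\bar\kappa_v$. Then $q_\nu\to q=\sum\bar\kappa_vv$. We have
\[
\kappa_{v'}(z_\nu)/\kappa_v(z_\nu)=e^{-2\langle v'-v,y_\nu\rangle}.
\]
So $\langle v'-v,y_\nu\rangle$ is bounded below whenever $\bar\kappa_v>0$. Averaging over $v$, we find $c\geq 0$ such that $\langle v'-q,y_\nu\rangle\geq-c$ for all $\nu$ and all vertices $v'$. These inequalities define a polyhedron with recession cone $\tau_q$, which is the sum of $\tau_q$ and a polytope. Hence there is a bounded sequence $d_\nu\in\R^m$ with $\pi(\xi_\nu-d_\nu)\in\tau_q$.

For large $\nu$ we have $A_{q_\nu}\in R_q$, by Proposition \ref{open}. So some $c_\nu\in C(K_q)$ has the same image as $\xi_\nu-d_\nu$ under $(\pi,A_{q_\nu})$. Then $x_\nu=\xi_\nu-d_\nu-c_\nu$ belongs to $W_{q_\nu}$. The moduli of the coordinates of $e^{x_\nu}z_\nu$ are those of $e^{-d_\nu-c_\nu}$, so $e^{x_\nu}z_\nu\in e^{-d_\nu}\cZ_K$. These points stay in a compact subset of $U$.
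\end{proof}

The next proof uses a standard argument on manifolds with corners (compare \cite{Da}).

\begin{prop}\label{slice}
There is a $T^m$-invariant subset $Y\subset U$, homeomorphic to $\cZ_K$, such that $(z,x)\mapsto e^xz$ is a homeomorphism
\[
\{(z,x):z\in Y,\ x\in W_{\mu(z)}\}\longrightarrow U.
\]
\end{prop}

\begin{proof}
The action preserves $U_+=U\cap\R_{\geq0}^m$. Let $P=U_+/\R^{m-n}$, a compact space. For $\sigma\in K$, let $P_\sigma$ be the image of $U_\sigma=\{z\in U_+:\sigma\subset Z(z)\}$.

Let $z\in U_+$ and $\sigma=Z(z)$. The orbit of $z$ lies in the coordinate subspace $\R^{[m]\setminus\sigma}$. Adding $\R^\sigma$ to a transversal of the orbit in this subspace gives a local slice for the action on $U\cap\R^m$. So $P$ is locally $\R_{\geq0}^\sigma\times\R^{n-|\sigma|}$, compatibly with the sets $P_{\sigma'}$, and $U_+\to P$ is a principal $\R^{m-n}$-bundle. This bundle has a section; let $Y_+$ be its image. Then $Y=T^mY_+$ has the required slice property.

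Each $P_\sigma$ is a compact manifold of dimension $n-|\sigma|$ with boundary $\bigcup_{\sigma'\supsetneq\sigma}P_{\sigma'}$. It is contractible, because $U_\sigma$ is convex. Now consider $P^0=\cZ_K\cap[0,1]^m$ and its faces $P^0_\sigma=\{z\in P^0:\sigma\subset Z(z)\}$. The face $P^0_\sigma$ is a cone over $\bigcup_{\sigma'\supsetneq\sigma}P^0_{\sigma'}$, and this union is homeomorphic to the link of $\sigma$, a sphere.

We construct compatible homeomorphisms $P^0_\sigma\to P_\sigma$ by descending induction on $|\sigma|$. For a facet $\sigma$, both spaces are points. In general, the homeomorphism is already defined on the boundary, so $\partial P_\sigma$ is a sphere. A compact contractible manifold bounded by a sphere is homeomorphic to a ball, by the topological Poincar\'e conjecture (known in all dimensions) and the generalized Schoenflies theorem. So we can extend the homeomorphism by coning.

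We obtain a homeomorphism $P^0\to P\cong Y_+$ which preserves the sets $Z(z)$. It extends to a $T^m$-equivariant homeomorphism $\cZ_K\to Y$.
\end{proof}

\section{The holomorphic action}

\subsection{A twistor family}

Substitute $q=\sum\kappa_vv$ in the polynomial $A_q$, and use $\sum\kappa_v=1$ to make it homogeneous of some degree $D\geq1$ in the $\kappa_v$. Let $t_1,\dots,t_N$ be the functions $\binom D\gamma^{1/2}\prod_v s_v^{\gamma_v}$, where $|\gamma|=D$. Put $t_0=0$ and $t=(t_0,\dots,t_N)$. Since $\|t\|^2=(\sum|s_v|^2)^D$, there are constant linear maps $B_j:\R^m\to\R^r$ such that
\begin{equation}\label{A}
A_{\mu(z)}=\sum_{j=1}^N\frac{|t_j(z)|^2}{\|t(z)\|^2}\,B_j .
\end{equation}
The map $[t]:U\to\PP^N$ is holomorphic and invariant under $V_\C$.

For any $[t]\in\PP^N$, let $\Pi_t$ be the orthogonal projection of $\C^{N+1}$ onto $\C t$. The operator
\[
\cJ_t=\ii\,(2\Pi_t-1)
\]
is a complex structure on the \emph{real} vector space $\C^{N+1}$. Identify the complexification of this real space with $\C^{N+1}\oplus\C^{N+1}$ by $X\otimes c\mapsto(cX,c\bar X)$. The $\ii$-eigenspace of $\cJ_t$ is then
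\[
\C t\oplus\Big\{X:\sum t_jX_j=0\Big\},
\]
which depends holomorphically on $[t]$.

Let $\mathbb A$ be the real vector space of matrices $X=(X_{jl})_{0\leq j,l\leq N}$ with entries in $V_\C$. Let $\cJ_t$ act on $\mathbb A$ by left multiplication. This is a direct sum of copies of the previous example, so the $\ii$-eigenspace $\mathbb A_t^{1,0}\subset\mathbb A\otimes_\R\C$ depends holomorphically on $[t]$. Embed $V$ in $\mathbb A$ by $x\mapsto\operatorname{diag}(x,\dots,x)$, and define $\rho:\mathbb A\to\R^r$ by
\[
\rho(X)=\frac12\sum_{j=1}^NB_j\big(\operatorname{Im}X_{jj}-\operatorname{Im}X_{00}\big).
\]
Then $\rho(V)=0$. For $x\in V$, the diagonal entries of $\cJ_tx$ are $\ii\,(2|t_j|^2/\|t\|^2-1)\,x$. Hence \eqref{A} gives
\begin{equation}\label{key}
\rho(\cJ_{t(z)}x)=A_{\mu(z)}x\qquad(x\in V,\ z\in U).
\end{equation}
In particular $\rho$ is onto.

Put $E=\ker\rho$, and choose a splitting $E=V\oplus\R^\ell$. Since $\dim\mathbb A$ is even, $\ell\equiv m+n\pmod2$. We can increase $\ell$ by any even number: add to $\mathbb A$ copies of $\C$ on which $\cJ_t=\ii$ and $\rho=0$. Finally, put
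\[
H_t=E_\C\cap\mathbb A^{1,0}_t=\{X\otimes1-\cJ_tX\otimes\ii\ :\ X\in E,\ \rho(\cJ_tX)=0\}.
\]
Let $O\subset\PP^N$ be the open set where $\rho\cJ_t$ maps $E$ onto $\R^r$. By \eqref{key}, it contains $[t](U)$. Over $O$, the space $H_t$ has constant dimension, and it is the kernel of the holomorphic bundle map $\mathbb A_t^{1,0}\to(\mathbb A/E)_\C$. We have proved:

\begin{prop}\label{twistor}
The spaces $H_t$ form a holomorphic subbundle of $O\times E_\C$. The real part maps $H_t$ bijectively onto $\{X\in E:\rho(\cJ_tX)=0\}$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Let $\widehat U=U\times(\C^*)^\ell$. The group $E_\C=V_\C\oplus\C^\ell$ acts on $\widehat U$ through the exponential map, and this action preserves $[t]$. Let $\mathcal X$ be the quotient of $\widehat U$ by the equivalence relation
\[
\zeta\sim e^h\zeta,\qquad h\in H_{t(\zeta)}.
\]
We claim that $(\zeta,h)\mapsto e^h\zeta$ is a homeomorphism
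\begin{equation}\label{product}
\{(\zeta,h):\zeta\in Y\times T^\ell,\ h\in H_{t(\zeta)}\}\longrightarrow\widehat U.
\end{equation}
Given $(z,y)\in\widehat U$, we look for $h\in H_{t(z)}$ such that $e^{-h}(z,y)\in Y\times T^\ell$. This set is invariant under $T^m\times T^\ell$, so the condition only involves $\operatorname{Re}h=x+x'\in V\oplus\R^\ell$. By Proposition \ref{twistor} and \eqref{key}, we have to solve
\[
x'=(\log|y_j|)_j,\qquad A_{\mu(z)}x=-\rho(\cJ_{t(z)}x'),\qquad e^{-x}z\in Y.
\]
The solutions $x\in V$ of the second equation form a coset $x_0+W_{\mu(z)}$, and $x_0$ can be chosen continuously in $(z,y)$. Apply Proposition \ref{slice} to the point $e^{-x_0}z$, which has the same image under $\mu$ as $z$. Exactly one point of the coset satisfies the third condition, and it depends continuously on $(z,y)$. This proves the claim.

Therefore $\mathcal X$ is homeomorphic to $Y\times T^\ell\cong\cZ_K\times T^\ell$. Over a small open set $O'\subset O$, a holomorphic frame of the bundle $H$ defines a holomorphic action of a complex vector group on $[t]^{-1}(O')\subset\widehat U$. Its orbits are the equivalence classes, and it is free and proper by \eqref{product}. Its quotient thus has a unique complex structure for which the projection is a holomorphic submersion. By uniqueness, these structures agree on overlaps. So $\mathcal X$ is a compact complex manifold.

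For the last assertion we use an associated bundle, as in \cite{GTY2}. Multiplication on the second factor of $\widehat U$ induces a holomorphic action of $(\C^*)^\ell$ on $\mathcal X$. Its subgroup $T^\ell$ acts on $\mathcal X\cong Y\times T^\ell$ by translations of the second factor. The associated bundle
\[
\mathcal X\times_{(\C^*)^\ell}\prod_{j=1}^\ell(\C^{d_j+1}\setminus\{0\})\longrightarrow\prod_{j=1}^\ell\PP^{d_j}
\]
is a compact complex manifold. It is homeomorphic to $\mathcal X\times_{T^\ell}\prod S^{2d_j+1}\cong\cZ_K\times\prod S^{2d_j+1}$. \qed

\begin{rmq}
The torus $\exp(\ii V)\times T^\ell$, of codimension $p$ in $T^m\times T^\ell$, acts holomorphically on $\mathcal X$. The whole torus does not in general, so there is no conflict with Ishida's theorem.
\end{rmq}

\section{Spheres which are not starshaped}

Let $k\geq2$. In the space $\{q\in\R^{2k}:\sum q_i=0\}$, with its lattice of integer points, consider the polytope
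\[
Q=\{q:-1\leq q_i\leq1\ \text{ for all }i\}.
\]
Let $x_i$ be the linear form $q\mapsto q_i$. The only relation between these forms is $\sum x_i=0$. We take $4k$ symbols $i,\bar\imath$ for $i\in[2k]$, and we put $u_i=x_i$ and $u_{\bar\imath}=-x_i$.

The vertices $v_S$ of $Q$ are indexed by the $k$-subsets $S$ of $[2k]$: the coordinates of $v_S$ are $-1$ on $S$ and $1$ elsewhere. Put $S'=\{\bar\jmath:j\notin S\}$ and $\sigma_S=S\cup S'$. The normal cone at $v_S$ is generated by the vectors indexed by $\sigma_S$, whose only relation is
\begin{equation}\label{circuit}
\sum_{i\in S}u_i=\sum_{\bar\jmath\in S'}u_{\bar\jmath}.
\end{equation}
So this cone has the two triangulations $T_S^+=S*\partial S'$ and $T_S^-=\partial S*S'$. Every other normal cone is simplicial, and is generated by fewer than $k$ unbarred and fewer than $k$ barred vectors.

For any family $\cF$ of $k$-subsets of $[2k]$, define
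\[
B_\cF=\bigcup_{S\in\cF}T_S^+\cup\bigcup_{S\notin\cF}T_S^-,\qquad
K_\cF=(o_+*B_\cF)\ \cup\ (o_-*B_{\cF^c})\ \cup\ \bigcup_S\sigma_S,
\]
where $o_\pm$ are two new vertices and $\sigma_S$ stands for the full simplex. The complex $B_\cF$ triangulates the normal fan of $Q$, so it is a starshaped sphere. It is a Bier sphere; such spheres are known to be starshaped \cite{JTZ} and mostly non-polytopal \cite{BPSZ}. The complex $K_\cF$ is obtained from the suspension $\{o_+,o_-\}*B_\cF$ by one bistellar flip for each $S$, which replaces $o_-*T_S^\pm$ by $\sigma_S\cup(o_-*T_S^\mp)$. So $K_\cF$ is a $(2k-1)$-sphere with $4k+2$ vertices. Each of $B_\cF$ and $K_\cF$ determines $\cF$.

\begin{prop}\label{examples}
All the $2^{\binom{2k}k}$ spheres $K_\cF$ are starshaped over $Q$. At most $2^{O(k^3)}$ of them are starshaped, and at most $2^{O(k^3)}$ of the spheres $B_\cF$ are polytopal.
\end{prop}

\begin{proof}
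Choose a continuous function $h:Q\to\R$ with $h(v_S)=1$ for $S\in\cF$ and $h(v_S)=-1$ otherwise. Take $r=1$ and
\[
w_i=h,\qquad w_{\bar\imath}=0,\qquad u_{o_\pm}=0,\qquad w_{o_\pm}=\pm1.
\]
We have $I(v_S)=\sigma_S\cup\{o_+,o_-\}$, which gives $(S1)$. If $q$ is not a vertex, then $(K_\cF)_q$ is the suspension of the simplex which generates $\tau_q$, and $(S2)$ holds whatever the value of $h(q)$.

Let $q=v_S$ with $S\in\cF$. Then
\[
(K_\cF)_q=(o_+*T_S^+)\cup\sigma_S\cup(o_-*T_S^-).
\]
By \eqref{circuit}, the points of $\R_{\geq0}^{\sigma_S}$ above a given point of $\tau_q$ form a segment. We move along it by adding a number $s$ to the coordinates in $S$ and subtracting $s$ from those in $S'$. This increases $A_q$ by $ks$. The upper end of the segment is in $C(T_S^+)$ and the lower end is in $C(T_S^-)$. The cones with apexes $o_+$ and $o_-$ supply the two remaining half-lines. So $(S2)$ holds. The case $S\notin\cF$ is symmetric.

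For the counts we follow Goodman and Pollack \cite{GP}. Warren's theorem \cite{W} says that $a$ real polynomials of degree at most $d$ in $b\leq a$ variables take at most $(4eda/b)^b$ sign patterns without zeros. So, for at most $4k+2$ labelled vectors in general position in $\R^{2k}$, the $2k\times2k$ determinants have at most $2^{O(k^3)}$ sign patterns. A simplicial polytope can be put in general position, and it is then determined by the sign pattern of its homogenized vertices. This proves the assertion on $B_\cF$.

A realization of $K_\cF$ over $\R^{2k}$ can also be put in general position, by Proposition \ref{open}. The sign pattern determines the \emph{circuits}, that is, the pairs $(C_+,C_-)$ of positive and negative supports of the minimal linear relations. Every nonzero relation has a circuit inside its positive and negative supports. Hence a family of vectors realizes a $(2k-1)$-sphere over $\R^{2k}$ if and only if no circuit has both its parts among the faces. (This condition expresses injectivity, and surjectivity follows by invariance of domain.) So it is enough to show that one family cannot realize two different spheres $K_\cF$ and $K_{\cF'}$.

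We use an argument of Dey \cite{De}. The two spheres have the same faces with at most $k$ vertices, namely all such sets containing none of the pairs $\{i,\bar\imath\}$ and $\{o_+,o_-\}$. Let $\sigma$ be a face of $K_\cF$ which is not in $K_{\cF'}$. The sum of its vectors is a positive combination of the vectors of a face $\sigma'\neq\sigma$ of $K_{\cF'}$. So there is a circuit with $C_+\subset\sigma$ and $C_-\subset\sigma'$. It has at most $2k+1$ elements, so one of its parts has at most $k$ elements and belongs to both spheres. Then $C_+$ and $C_-$ are faces of the same sphere, a contradiction.
\end{proof}

\section{Recovering a sphere from cohomology}

The moment-angle manifold of a non-starshaped sphere could still be homeomorphic to that of a starshaped one. The following theorem lets us exclude this. Earlier rigidity results concern special classes of spheres, such as the flag spheres of Fan, Ma and Wang \cite{FMW}. Like them, we locate missing faces by means of cup products.

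\begin{thm}\label{rigid}
For every nonempty sphere $K$ there is a wedge $\widehat K$ of $K(2,\dots,2)^\sharp$ with the following property. If $L$ is a sphere and $H^*(\cZ_L)\cong H^*(\cZ_{\widehat K})$ as graded rings, then $K$ is a link in $L$.
\end{thm}

\subsection{The cohomology of moment-angle complexes}

Let $L$ be a complex on a set $\Omega$, with Stanley--Reisner ring $\Q[L]$. By \cite[Theorems 4.5.4 and 4.5.8]{BP},
\[
H^*(\cZ_L)\cong\operatorname{Tor}^{\Q[\Omega]}(\Q[L],\Q)=\bigoplus_{I\subset\Omega}H_I(L),\qquad H_I(L)=\bigoplus_a\widetilde H^a(L_I),
\]
where $\widetilde H^a(L_I)$ lies in degree $|I|+a+1$. The product $H_I\otimes H_{I'}\to H_{I\cup I'}$ is zero if $I\cap I'\neq\emptyset$. Otherwise it is induced, up to sign, by the inclusion $L_{I\cup I'}\subset L_I*L_{I'}$. We call $I$ a \emph{support} if $H_I(L)\neq0$. We will use the following standard facts.

\begin{enumerate}
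\item[(H1)] Every support is a union of missing faces, since otherwise $L_I$ is a cone. If $\sigma$ is a missing face, then $H_\sigma$ is spanned by an indecomposable class of degree $2|\sigma|-1$.
\item[(H2)] If $L$ is a sphere, then $H_I$ and $H_{\Omega\setminus I}$ are paired perfectly by the product.
\item[(H3)] The supports of $L(J)$ are the preimages of those of $L$. The two algebras are isomorphic, the degrees in $H_I$ being raised by $2\sum_{i\in I}(j_i-1)$. This follows by flat base change, replacing each variable by the product of its copies; see also \cite{BBCG}.
\item[(H4)] Let $D$ be a face of $L$, and regard its link $L_1$ as a complex on $\Omega\setminus D$. Then
\[
\dim H_I(L_1)\leq\sum_{D'\subset D}\dim H_{I\cup D'}(L).
\]
Indeed, setting the variables of $D$ equal to $1$ in the minimal multigraded free resolution of $\Q[L]$ gives a free resolution of $\Q[L_1]$.
\end{enumerate}

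\subsection{Proof of Theorem \ref{rigid}}

Since $K$ is a link in $K(2,\dots,2)$, we replace $K$ by this wedge. Then all its missing faces have at least three elements. Put $M=K^\sharp$ and let $\Omega$ be its vertex set. It is the union of the blocks $G_i=e_{i1}\cup e_{i2}\cup e_{i3}$. Put $g_{il}=G_i\setminus\{c_{il}\}$.

\medskip\noindent\emph{Step 1: some products in $H^*(\cZ_M)$.}
The full subcomplexes on $f_i\cup e_{il}$ and on $g_{il}$ both deformation retract onto the circle $\partial f_i$. So $H_I(M)$ has dimension one when $I$ is $f_i\cup e_{il}$, $g_{il}$ or a missing face. For $I=f_i\cup e_{il}$ it lies in the even degree $6$. We note three further facts.

\begin{enumerate}
\item[(a)] If the $c$-vertices of $I$ lie in at most two blocks, then $M_I$ is the join of its restrictions to the blocks. In particular, $H_IH_{I'}\neq0$ for supports $I,I'$ contained in two different blocks.
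\item[(b)] $H_{e_{il}}H_{e_{il'}}\neq0$ for $l\neq l'$, since the full subcomplex on $e_{il}\cup e_{il'}$ is a square.
\item[(c)] Let $y=\{c_{i,l(i)}:i\in\sigma\}$, where $\sigma$ is a missing face of $K$. Then $H_yH_{g_{il}}\neq0$ whenever $c_{il}\in y$ or $i\notin\sigma$.
\end{enumerate}

To prove (c), suppose first that $c_{il}\in y$. The full subcomplex on $y\cup G_i$ is the boundary of the join of the disc $M_{G_i}$ with the simplex $y\setminus\{c_{il}\}$. It is a sphere in which $y$ and $g_{il}$ are complementary, so (H2) applies. If $i\notin\sigma$, the full subcomplex on $y\cup g_{il}$ contains the sphere $\partial y*\partial f_i$, and the product restricts to a nonzero class on it.

\medskip\noindent\emph{Step 2: weights and passage to the limit.}
Choose positive integer weights $\lambda$ on $\Omega$, and write $\lambda(I)=\sum_{x\in I}\lambda(x)$. We require the following, where $\beta$ is the total weight of the $b$-vertices and $\Lambda>10\beta$:
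\begin{itemize}
\item different subsets of $\Omega$ have different weights;
\item the weights of the $c$-vertices lie in $[\Lambda,1.1\Lambda]$, and any two of them differ by more than $\beta$.
\end{itemize}
For instance, give the $b$-vertices distinct powers of $2$, and give the $c$-vertices the weights $\Lambda+(\beta+1)2^j$ with $\Lambda$ large. For $a=1,2$, a set has weight less than $(a+1)\Lambda$ if and only if it contains at most $a$ of the $c$-vertices.

We show that $\widehat K=M(N\lambda)$ works for some $N$. Suppose not. Then for every $N$ there is a sphere $L_N$ such that $H^*(\cZ_{L_N})\cong H^*(\cZ_{M(N\lambda)})$ and $K$ is not a link in $L_N$.

By (H3) and (H1), the number of missing faces of $L_N$ is bounded independently of $N$. Identify the vertices which belong to the same missing faces. This expresses $L_N$ as a wedge of a complex taken from a finite list. Along a subsequence, we thus have $L_N=L(J_N)$ for a fixed complex $L$ on a set $\Omega'$. Comparing top degrees gives $J_N(\Omega')=N\lambda(\Omega)+O(1)$. So we may assume that $J_N/N$ converges to a weight $\nu:\Omega'\to\R_{\geq0}$, with $\nu(\Omega')=\lambda(\Omega)$.

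After wedging, the degrees in $H_I(M)$ are $2N\lambda(I)+o(N)$, and those in $H_{I'}(L)$ are $2N\nu(I')+o(N)$. Fix a large $N$ in the subsequence. By (H3), we get an isomorphism of algebras $\varphi:H^*(\cZ_M)\to H^*(\cZ_L)$ which preserves the parity of degrees and satisfies
\begin{equation}\label{phi}
\varphi(H_I(M))=\bigoplus_{\nu(I')=\lambda(I)}H_{I'}(L)\qquad\text{for all }I\subset\Omega.
\end{equation}
In particular, the weight of a nonempty support of $L$ is the weight of a nonempty support of $M$.

The set $D=\nu^{-1}(0)$ therefore contains no missing face, so it is a face of $L$. Let $L_1$ be its link, a complex on $\Omega_1=\Omega'\setminus D$. We call $I'\setminus D$ the \emph{trace} of $I'$. The missing faces of $L_1$ are the minimal traces of missing faces of $L$. Hence the trace of a nonempty support of $L$ is a non-face of $L_1$.

We will show that $L_1$ is a wedge of $M$. This suffices: the link in $L_N$ of the preimage of $D$ is a wedge of $L_1$, so $M$, and hence $K$, will be a link in $L_N$.

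\medskip\noindent\emph{Step 3: the vertices.}
If $\dim H_I(M)=1$, then $L$ has exactly one support $I^\varphi$ of weight $\lambda(I)$. Let $I^*$ be its trace. If $I,I'$ are two such sets and $H_IH_{I'}\neq0$, then $I^*$ and $I'^*$ are disjoint.

By (a) and (b), the sets $e_{il}^*$ are pairwise disjoint. Their total weight is $\nu(\Omega_1)$, so they partition $\Omega_1$. Put $G_i^*=\bigcup_le_{il}^*$. By (a), we have $I^*\subset G_i^*$ whenever $I\subset G_i$ and $\dim H_I(M)=1$.

Let $\tau$ be a missing face of $L$ of weight less than $2\Lambda$. Its class comes from an indecomposable class of odd degree in some $H_I(M)$, where $I$ contains at most one $c$-vertex. By (a), $I$ lies in a single block $G_j$. By (H1), it is $f_j$, $e_{jl}$ or $f_j\cup e_{jl}$, and parity excludes the last case. So $\tau$ is one of the sets $f_j^\varphi$ and $e_{jl}^\varphi$.

Now $(f_i\cup e_{il})^\varphi$ is a union of such missing faces, and its trace lies in $G_i^*$. So only $f_i^\varphi$ and the $e_{il'}^\varphi$ can occur in this union. Its weight lies in $[\Lambda,2\Lambda)$, so exactly one $e_{il'}^\varphi$ occurs. Comparing weights gives $|\lambda(c_{il})-\lambda(c_{il'})|\leq\beta$, so $l'=l$. The weight is larger than $\lambda(e_{il})$, so $f_i^\varphi$ occurs too. Therefore $\nu(f_i^*\cup e_{il}^*)=\lambda(f_i\cup e_{il})$, that is,
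\[
\nu(f_i^*\cap e_{il}^*)=\lambda(b_{il}).
\]
Put $E_{b_{il}}=e_{il}^*\cap f_i^*$ and $E_{c_{il}}=e_{il}^*\setminus f_i^*$. The sets $E_x$, $x\in\Omega$, partition $\Omega_1$ and satisfy $\nu(E_x)=\lambda(x)$. Write $E_I=\bigcup_{x\in I}E_x$. Then $e_{il}^*=E_{e_{il}}$ and $f_i^*=E_{f_i}$, so these sets are non-faces of $L_1$.

\medskip\noindent\emph{Step 4: an induction on the weight.}
Let $\theta\leq\infty$. Assume that $E_\sigma$ is a non-face of $L_1$ for every missing face $\sigma$ of $M$ with $\lambda(\sigma)<\theta$. We claim that:
\begin{enumerate}
\item[(i)] these sets $E_\sigma$ are exactly the missing faces of $L_1$ of weight less than $\theta$;
\item[(ii)] if $\lambda(I)<\theta$, then every support of $L$ of weight $\lambda(I)$ has trace $E_I$.
\end{enumerate}
Every missing face of $L_1$ has weight $\lambda(I)$ for some $I$. So we can prove both statements by induction on $\lambda(I)$. Let $I$ be nonempty, with $\lambda(I)<\theta$. Since $\nu$ is positive on $\Omega_1$, the induction hypothesis shows that the missing faces of $L_1$ strictly contained in $E_I$ are the $E_\sigma$, where $\sigma\subsetneq I$ is a missing face of $M$. There are three cases.
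\begin{itemize}
\item If $I$ is a missing face of $M$, then $E_I$ is a missing face of $L_1$, by our assumption.
\item If $I$ is a non-minimal non-face, then so is $E_I$.
\item If $I$ is a face, then no support of $L$ has weight $\lambda(I)$, so $E_I$ is not a missing face.
\end{itemize}
In all cases, the full subcomplex of $L_1$ on $E_I$ is a wedge of $M_I$. By (H3) and \eqref{phi},
\[
\dim H_{E_I}(L_1)=\dim H_I(M)=\sum_{\nu(I')=\lambda(I)}\dim H_{I'}(L).
\]
By (H4), the left side is at most the part of this sum where $I'$ has trace $E_I$. So the other terms vanish. This gives (ii) for $I$. It also shows that no set of weight $\lambda(I)$ other than $E_I$ is a missing face of $L_1$, which completes the induction.

\medskip\noindent\emph{Step 5: the missing faces.}
The missing faces of $M$ of weight less than $3\Lambda$ are the $e_{il}$ and the $f_i$. So Step 4 applies with $\theta=3\Lambda$, and (ii) gives $g_{il}^*=E_{g_{il}}$.

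Let $y$ be any other missing face of $M$. The sets $g_{il}$ which appear in (c) cover $\Omega\setminus y$. Hence $y^*\subset E_y$. These two sets have the same weight, so they are equal, and $E_y$ is a non-face of $L_1$. Step 4 now applies with $\theta=\infty$, and (i) says that $L_1$ is a wedge of $M$. \qed

\section{Comparison with LVMB and LVM manifolds}

We recall three results from \cite[Theorems 1 and 2, and \S5.2]{T}.
\begin{itemize}
\item An LVMB manifold $\cN$ has an associated starshaped sphere $L$, which is polytopal if $\cN$ is an LVM manifold.
\item Either $\cN$ is homeomorphic to $\cZ_L\times T^j$ for some $j\geq0$, or it is the quotient of $\cZ_L$ by the free diagonal action of $S^1$.
\item For every starshaped sphere $L$, some product $\cZ_L\times T^j$ is homeomorphic to an LVMB manifold.
\end{itemize}

\begin{prop}\label{cancel}
Let $K$ be a sphere and let $\cN$ be an LVMB manifold with associated sphere $L$. If $H^*(\cN)\cong H^*(\cZ_K\times T^j)$, then $H^*(\cZ_L)\cong H^*(\cZ_K)$.
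\end{prop}

\begin{proof}
The first two Betti numbers of $\cZ_K\times T^j$ are $j$ and $\binom j2$, while those of $\cZ_L/S^1$ are $0$ and $1$. So $\cN$ is homeomorphic to a product $\cZ_L\times T^{j'}$. Divide both cohomology rings by the ideal generated by $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notLVM}]
By Proposition \ref{examples}, there is a starshaped sphere $K$ which is not polytopal. The sphere $\widehat K$ of Theorem \ref{rigid} is starshaped, by Propositions \ref{wedge} and \ref{sharp}. So some product $\cZ_{\widehat K}\times T^j$ is homeomorphic to an LVMB manifold. Suppose that it has the cohomology ring of an LVM manifold. By Proposition \ref{cancel} and Theorem \ref{rigid}, $K$ is then a link in a polytopal sphere. So $K$ is polytopal, a contradiction.
\end{proof}

To get a simply connected example in Theorem \ref{notLVMB}, we must also cancel factors which are spheres of large dimension. General splitting theorems of this kind are due to Amelotte and Briggs \cite{AB}; we prove the simple case that we need.

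\begin{prop}\label{split}
Let $M$ be a nonempty sphere and $\ell\geq1$. For $d$ large enough, every sphere $L$ with $H^*(\cZ_L)\cong H^*(\cZ_M\times(S^{2d+1})^\ell)$ has a link $L'$ with $H^*(\cZ_{L'})\cong H^*(\cZ_M)$.
\end{prop}

\begin{proof}
Let $\delta=\dim\cZ_M$ and $h=\dim H^*(\cZ_M)$, and take $d>h\delta$. The indecomposables of $H^*(\cZ_L)$ lie in degrees at most $\delta$, apart from a space of dimension $\ell$ in degree $2d+1$. By (H1), $L$ has at most $h$ \emph{small} missing faces, with at most $\delta$ elements each, and at most $\ell$ \emph{large} ones, with $d+1$ elements each. It has no others.

Let $I_0$ be the union of the small missing faces, so that $|I_0|\leq h\delta$. The degrees in $H_I$ lie between $|I|$ and $2|I|$. So a support contained in $I_0$ only gives degrees less than $2d+1$, hence at most $\delta$. Any other support contains a large missing face and gives degrees larger than $\delta$. Therefore
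\[
H^*(\cZ_{L_{I_0}})=H^{\leq\delta}(\cZ_L)\cong H^*(\cZ_M).
\]
Let $\omega$ span the degree $\delta$ part of this ring. By Poincar\'e duality, the class of each small missing face divides $\omega$. So $\omega\in H_{I_0}$.

The product of $\omega$ with some $\ell$ classes of degree $2d+1$ is nonzero. Hence there are $\ell$ nonempty supports, disjoint from each other and from $I_0$. Each of them contains a large missing face, and this accounts for all the large missing faces. So every missing face is contained in $I_0$ or disjoint from it. This means that $L$ is a join $L_{I_0}*L''$, and $L'=L_{I_0}$ is the link of a facet of $L''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notLVMB}]
By Proposition \ref{examples}, there is a fibrewise starshaped sphere $K_0$ which is not starshaped. The sphere $M=\widehat{K_0}$ is fibrewise starshaped, by Propositions \ref{wedge} and \ref{sharp}. Take $\ell\geq1$ as in Theorem \ref{main} for $M$, and then take $d$ as in Proposition \ref{split}. Let $K$ be the join of $M$ with $\ell$ copies of the boundary of the $d$-simplex. Then
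\[
\cZ_K=\cZ_M\times(S^{2d+1})^\ell
\]
admits a complex structure, by Theorem \ref{main}.

Suppose that some $\cZ_K\times T^j$ has the cohomology ring of an LVMB manifold, with associated sphere $L$. By Propositions \ref{cancel} and \ref{split}, $L$ has a link $L'$ with $H^*(\cZ_{L'})\cong H^*(\cZ_M)$. By Theorem \ref{rigid}, $K_0$ is a link in $L'$, hence in $L$. Since $L$ is starshaped, so is $K_0$. This is a contradiction.
\end{proof}

\end{document}
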